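\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pv}{\operatorname{PV}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{de}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\title{Gradient H\"older estimates for fully nonlinear equations of fractional $p$-Laplace type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove interior $C^{1,\alpha}$ estimates for viscosity solutions of the degenerate and singular Isaacs equations
$$
\inf_a\sup_b\ p(1-s)\pv\int_{\R^n}\frac{|u(x+y)-u(x)|^{p-2}(u(x+y)-u(x))}{|y|^{n+sp}}\,k_{ab}(y)\,dy=f(x),
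$$
with $f$ bounded, in the optimal range $sp>p-1$. The estimates are uniform as $s\to1$. The coefficients $k_{ab}$ are merely measurable if $p\geq 3/2$, and Lipschitz away from the origin if $1<p<3/2$. The coefficients and both exponents may also depend continuously on $x$. For $p$ close to $1$ some smoothness is necessary: we construct a translation invariant equation with measurable coefficients that has a non-differentiable solution.
\end{abstract}

\section{Introduction}
This paper concerns the differentiability of viscosity solutions of degenerate and singular non-local equations without variational structure. They are built from the operators
\begin{equation}\label{eq:L}
L^{s,p}_k u\,(x)=p(1-s)\pv\int_{\R^n}J_p\big(u(x+y)-u(x)\big)\frac{k(y)}{|y|^{n+sp}}\,dy,\qquad J_p(t)=|t|^{p-2}t.
\end{equation}
For $k\equiv1$ this is a negative multiple of the fractional $p$-Laplacian $(-\Delta_p)^s$, normalized so that it has a local limit as $s\to1$.

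Lindgren \cite{Lin16} proved H\"older continuity of solutions to equations of this type in non-divergence form. His estimates deteriorate as $s\to1$, whereas degenerate local equations in non-divergence form have a $C^{1,\alpha}$ theory \cite{IS13}. We develop such a theory for the non-local equations, with estimates that survive the local limit.

Fix $n\geq2$, $1<p_0\leq2\leq p_1<\infty$, $\tau\in(0,1)$ and $0<\lambda\leq\Lambda$. Constants depending only on these numbers are called \emph{universal}. We consider exponents with
\begin{equation}\label{eq:range}
p_0\leq p\leq p_1,\qquad s<1,\qquad sp\geq p-1+\tau .
\end{equation}
Let $\cK_p$ be the set of measurable functions $k$ with $k(y)=k(-y)$ and $\lambda\leq k\leq\Lambda$ which, \emph{only in the case $p<3/2$}, are also locally Lipschitz away from the origin with
\begin{equation}\label{eq:lipk}
|\nabla k(y)|\leq\Lambda/|y| .
\end{equation}
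Viscosity solutions are defined in Section \ref{sec:visc}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $p$ and $s$ satisfy \eqref{eq:range}, let $\{k_{ab}\}$ be any family in $\cK_p$, and let $f$ be bounded. Let $u$ be bounded in $\R^n$ and a viscosity solution of
$$
\inf_a\sup_b L^{s,p}_{k_{ab}}u=f\quad\text{in }B_2 .
$$
Then $u\in C^{1,\alpha}(B_1)$ and
$$
\|u\|_{C^{1,\alpha}(B_1)}\leq C\Big(\|u\|_{L^\infty(\R^n)}+\|f\|_{L^\infty(B_2)}^{\frac1{p-1}}\Big),
$$
where $\alpha>0$ and $C$ are universal. In particular, they do not degenerate as $s\to1$.
\end{thm}

The coefficients and the exponents may depend on $x$. Continuity is enough, and no condition on the modulus of continuity is needed.

\begin{thm}\label{thm:var}
There are universal constants $\alpha,\e_0>0$ with the following property. For every $x\in B_2$, let $p(x)$ and $s(x)$ satisfy \eqref{eq:range} and let $k_{ab}(x,\cdot)\in\cK_{p(x)}$. Assume that for some $r_0\in(0,1)$
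\begin{equation}\label{eq:osc}
|p(x)-p(x')|+\Big|\log\frac{1-s(x)}{1-s(x')}\Big|+\sup_{a,b}\|k_{ab}(x,\cdot)-k_{ab}(x',\cdot)\|_{L^\infty(\R^n)}\leq\e_0
\end{equation}
whenever $|x-x'|\leq r_0$. Let $f$ be bounded, and let $u$ be bounded in $\R^n$ and a viscosity solution of
$$
\inf_a\sup_b L^{s(x),p(x)}_{k_{ab}(x,\cdot)}u\,(x)=f(x)\quad\text{in }B_2 .
$$
Then, with $C$ depending only on $r_0$ and universal constants,
$$
\|u\|_{C^{1,\alpha}(B_1)}\leq C\Big(\|u\|_{L^\infty(\R^n)}+\max\Big(\|f\|_{L^\infty(B_2)}^{\frac1{p_0-1}},\|f\|_{L^\infty(B_2)}^{\frac1{p_1-1}}\Big)\Big).
$$
\end{thm}

Condition \eqref{eq:lipk} cannot simply be dropped. For $p$ near $1$, ellipticity and translation invariance do not imply differentiability.

\begin{thm}\label{thm:ex}
Let $n\geq4$, $p>1$, $s<1$ and $p(2-s)<4/3$, so that in particular $sp>p-1$. There are $\Lambda$ and even measurable functions $1\leq k_{ab}\leq\Lambda$ such that
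$$
u(x)=\frac{|x_1|^2-|x_2|^2}{|x|},\qquad x=(x_1,x_2)\in\R^2\times\R^{n-2},
$$
is a viscosity solution of $\inf_a\sup_bL^{s,p}_{k_{ab}}u=0$ in $\R^n$.
\end{thm}

Cutting this function off outside $B_4$ gives a bounded solution in $B_2$, with bounded right-hand side, which is not differentiable at the origin.

\begin{rem}
The condition $sp>p-1$ is necessary in Theorem \ref{thm:main}. If $sp\leq p-1$ and $0\not\equiv\phi\in C_0^\infty(B_1)$, then $u_r=r^{sp/(p-1)}\phi(\cdot/r)$ and $L^{s,p}_1u_r$ stay bounded as $r\to0$, but no $C^{1,\alpha}$ norm of $u_r$ does.
\end{rem}

\begin{rem}
Weak solutions of $(-\Delta_p)^su=0$ are viscosity solutions \cite{KKL19}. Let $u$ be such a solution in $B_2$. Applying Theorem \ref{thm:main} in smaller balls to $u\chi_{B_2}$ gives, in the range \eqref{eq:range} and with universal $\alpha$ and $C$,
$$
\|u\|_{C^{1,\alpha}(B_1)}\leq C\|u\|_{L^\infty(B_2)}+C\Big((1-s)\int_{\R^n\setminus B_2}\frac{|u(y)|^{p-1}}{|y|^{n+sp}}\,dy\Big)^{\frac1{p-1}}.
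$$
\end{rem}

\subsection{Known results}
Viscosity solutions for operators like \eqref{eq:L} and their local limit were studied in \cite{IN10}. H\"older estimates are due to \cite{DKP16} in divergence form and to \cite{Lin16} in non-divergence form. For the fractional $p$-Laplacian, explicit H\"older exponents were found in \cite{BLS18}, Sobolev and H\"older estimates that are stable as $s\to1$ in \cite{BDL24a,BDL24b}, and Lipschitz estimates in \cite{BT25}.

The first $C^{1,\alpha}$ estimate for fractional $p$-harmonic functions is due to Giovagnoli, Jesus and Silvestre \cite{GJS25}, for $2\leq p<2/(1-s)$. They point out that their constants do not stay bounded as $s\to1$. Zhang \cite{Zha26} treated $p<2$ with $sp>p-1$, Biswas and Sen \cite{BS26} all $p<2$, and Lee, Ok and Song \cite{LOS26} all $p$ and $s$. Right-hand sides are included in \cite{GJ26,BS26}. These gradient estimates concern the variational operator $(-\Delta_p)^s$, use its weak formulation, and have constants that depend on $s$.

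For $p=2$, $C^{1,\alpha}$ estimates for Isaacs equations that are uniform as $s\to1$ were proved by Caffarelli and Silvestre \cite{CS09,CS11}. Kriventsov \cite{Kri13} and Serra \cite{Ser15} treated measurable kernels. To the author's knowledge, for $p\neq2$ no $C^{1,\alpha}$ estimate for Bellman or Isaacs equations built from \eqref{eq:L} has appeared, and neither has one for $(-\Delta_p)^s$ that is uniform as $s\to1$.

\subsection{Comments on the equation and the proof}
As $s\to1$, our equations turn into
$$
|\nabla u|^{p-2}\inf_a\sup_b\tr\big(M_{ab}(\nabla u/|\nabla u|)D^2u\big)=f .
$$
For measurable $k_{ab}$ and $p<2$, the matrices $M_{ab}$ are in general only $(p-1)$-H\"older continuous. Thus $p=3/2$ corresponds to the exponent $1/2$ familiar from comparison arguments in \cite{IL90}.

There is no weak formulation, so the De Giorgi type arguments of \cite{GJS25,BS26,LOS26} are not available. We do not differentiate the equation, and we use no Harnack inequality. Instead we prove a two-point estimate, Lemma \ref{lem:key}, in which the error caused by localization is \emph{linear} in the size of the localizing term. This linearity allows an arbitrarily small improvement of the slope at unit scale to be carried down to all smaller scales.

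Several ideas come from earlier work. Doubling the variables with a concave modulus goes back to \cite{IL90}; see \cite{BCI11,BT25} for non-local versions. The separate treatment of large and bounded slopes is from \cite{IS13}, and the reduction to a Liouville theorem is from \cite{Ser15}. Both are used for $(-\Delta_p)^s$ in \cite{Zha26}. The alternative between a decreasing Lipschitz constant and flatness is classical for the $p$-Laplacian and also drives \cite{GJS25}. Small deformations of the domain are used for $p<2$ in \cite{BS26,LOS26}, and estimates along lines in \cite{LOS26}. The function in Theorem \ref{thm:ex} is a well-known singular solution of linear second order equations with discontinuous coefficients (cf.\ \cite{HNY03}). Building an Isaacs equation around a given function by comparing pairs of points follows Nadirashvili and Vl\u adu\c t \cite{NV11}.

The exponent $\alpha$ is obtained by compactness and is not explicit. We do not know whether \eqref{eq:lipk} is needed when $4/3\leq p<3/2$.

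\section{Viscosity solutions}\label{sec:visc}
We place our operators in a compact class, which also contains their local limits and their linearizations at affine functions. We write $S$ for the unit sphere, $J=J_p$, and
$$
\sigma=2-p(1-s)\in[1+\tau,2),\qquad \beta=\frac{\tau}{2p_1},\qquad P(y)=(1+|y|)^{1+\beta}.
$$
Note that $\beta\max(1,p-1)\leq\tau/2$ and $sp>\tau$. Solutions and right-hand sides are defined at every point, and their $L^\infty$ norms are suprema. We often use the elementary inequality
\begin{equation}\label{eq:elem}
\int_0^1J'(a+tb)\,dt\leq C(|a|+|b|)^{p-2}.
\end{equation}

On $S\times[0,\infty)$ let $m_\sigma=(2-\sigma)r^{1-\sigma}\,d\theta\,dr$ for $\sigma<2$, and let $m_2=d\theta\otimes\delta_0$. Let $\cL$ be the set of quadruples $L=(p,\sigma,\zeta,k\,m_\sigma)$ with
$$
p\in[p_0,p_1],\qquad\sigma\in[1+\tau,2],\qquad\zeta\in\overline B_1,\qquad k\in\cK_p .
$$
Here $k$ stands for $k(r\theta)$ if $\sigma<2$, and for $k(\theta)$, with $k$ homogeneous of degree zero, if $\sigma=2$. We call $\zeta$ the \emph{tilt}.

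A \emph{test function} at $x$ is a continuous function $\phi$ with $|\phi|\leq CP$, of class $C^2$ near $x$, such that
$$
Z:=\zeta+(1-|\zeta|)\nabla\phi(x)\neq0 .
$$
Put $h(\theta,r)=r^{-2}\big(\phi(x+r\theta)-\phi(x)-r\nabla\phi(x)\cdot\theta\big)$, extended continuously to $r=0$, and define
\begin{equation}\label{eq:F}
L\phi\,(x)=\int Fk\,dm_\sigma,\qquad F(\theta,r)=h\int_0^1J'\big(Z\cdot\theta+t(1-|\zeta|)rh\big)\,dt .
\end{equation}
The integrand $F$ is increasing in $h$. We have $|h|\leq M\min(1,r^{\beta-1})$ and $|Z|\leq M$ for some $M$, so \eqref{eq:elem} gives
\begin{equation}\label{eq:dom}
|F|\leq C(M)\big(1+|Z\cdot\theta|^{p_0-2}\big)\min(1,r^{\tau/2-1}).
\end{equation}
Hence the integral converges absolutely.

For $\zeta=0$ and $\sigma<2$, \eqref{eq:F} is the operator \eqref{eq:L}, because $J(\nabla\phi(x)\cdot\theta)$ is odd in $\theta$. Indicating the tilt by a superscript, we have
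\begin{equation}\label{eq:tilt}
L^\zeta\phi=(1+|q|)^{2-p}L^0(\phi+q\cdot x)\qquad\text{if }\zeta=\frac q{1+|q|}.
\end{equation}
We call $q$ the \emph{slope} of the tilt, and set $|q|=\infty$ if $|\zeta|=1$. In that case $L$ is linear.

We give $\cL$ the topology of convergence of $(p,\sigma,\zeta)$ and vague convergence of the measure. It is compact and metrizable. Indeed, $m_\sigma$ is vaguely continuous in $\sigma\in[1+\tau,2]$, so evenness and the bounds on $k$ pass to the limit. If the limit has $p<3/2$, then \eqref{eq:lipk} passes to the limit by the Arzel\`a--Ascoli theorem. When $\sigma_j\to2$, we apply that theorem to the averages $\int_0^1k_j(r\theta)(2-\sigma_j)r^{1-\sigma_j}dr$.

An \emph{Isaacs operator} is $I=\inf_a\sup_bL_{ab}$, where all $L_{ab}\in\cL$ have the same $(p,\sigma,\zeta)$. We represent it by the closure, in the Hausdorff metric, of the family of compact sets $\overline{\{L_{ab}\}_b}$. By Lemma \ref{lem:cont} below, taking closures does not change $I\phi$. With the Hausdorff distance between such families, the Isaacs operators form a compact metric space $\cI$. We denote by $\cI_0$ the closed subset where $|\zeta|\in\{0,1\}$.

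\begin{de}
Let $D$ be open and let $I_x\in\cI$, $x\in D$, have a common tilt. Let $u:\R^n\to[-\infty,\infty)$ be upper semicontinuous in $D$, with $u\leq CP$. We say that $I_xu\geq f$ in $D$ if $I_x\phi\,(x)\geq f(x)$ whenever $x\in D$ and $\phi$ is a test function at $x$ with
$$
\phi(x)=u(x),\qquad\phi\geq u\ \text{ in }\R^n .
$$
The inequality $I_xu\leq f$ is defined symmetrically, and a viscosity solution satisfies both. We write $|I_xu|\leq M$ if $I_xu\geq-M$ and $I_xu\leq M$.
\end{de}

For $\zeta=0$ nothing is required at critical points of $\phi$. By monotonicity, solutions in the sense of \cite{Lin16} or \cite{KKL19} with $|u|\leq CP$ are solutions in this sense. For $\sigma=2$ it is enough that $\phi\geq u$ near $x$, since $\phi$ may be changed elsewhere.

The class is invariant under scaling. If $|Iu|\leq M$ and $r,\mu>0$, then $v(y)=(u(x_0+ry)-c)/(\mu r)$ satisfies
\begin{equation}\label{eq:scale}
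|\tilde Iv|\leq M\,r^{\sigma-1}\mu^{-1}\big(|\zeta|+\mu(1-|\zeta|)\big)^{2-p}.
\end{equation}
Here $\tilde I$ has coefficients $k_{ab}(r\,\cdot)$ and slope $q/\mu$, and the tilt is unchanged if $|\zeta|=1$. For $r\leq1\leq\mu$ the right-hand side is at most $M\mu^{1-p_0}$.

Moreover, if $Iu=0$ with $I\in\cI_0$, then $-u$ solves an equation of the same kind. This is because each $L_{ab}$ is odd and $\sup_a\inf_bL_{ab}=\inf_{b(\cdot)}\sup_aL_{a\,b(a)}$.

\begin{lem}\label{lem:cont}
Let $L_j\to L$ in $\cL$ and $x_j\to x$, and let $\phi$ be a test function for $L$ at $x$. Let $\phi_j$ be continuous, $|\phi_j|\leq CP$, and $\phi_j\to\phi$ locally uniformly and in $C^2$ near $x$. Then $L_j\phi_j(x_j)\to L\phi\,(x)$. The same holds for $I_j\to I$ in $\cI$.
\end{lem}
\begin{proof}
The function $(p,a,b)\mapsto\int_0^1J_p'(a+tb)\,dt$ is continuous for $a\neq0$. Hence, for each $\eta>0$, the integrands in \eqref{eq:F} are continuous and converge uniformly on $\{|Z\cdot\theta|\geq\eta,\ r\leq1/\eta\}$. By \eqref{eq:dom}, the complement of this set contributes $O(\eta^{p_0-1}+\eta^{\tau/2})$ for large $j$. This proves the first claim. The second follows, since maxima and minima of a jointly continuous function are continuous under Hausdorff convergence of compact sets.
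\end{proof}

\begin{lem}\label{lem:stab}
Let $R_j\to\infty$, $\eta_j\to0$, $u_j\leq NP$ and $I_{j,x}u_j\geq-\eta_j$ in $B_{R_j}$. Assume that $\sup_x\dist(I_{j,x},I)\to0$. Then $u(x)=\limsup_{j\to\infty,\,y\to x}u_j(y)$ satisfies $Iu\geq0$ in $\R^n$. The symmetric statement holds for supersolutions.
\end{lem}
\begin{proof}
Let $\phi$ be a test function touching $u$ from above at $x$. Choose $N'$ with $\phi+N'P\geq NP+1$. Choose a continuous $0\leq\chi\leq1$ with $\chi=0$ in $B_1$ and $\chi=1$ outside $B_2$. For small $t>0$ put
$$
\phi_t(y)=\phi(y)+t\min(|y-x|^4,1)+N'P(y)\chi(ty).
$$
Then $u-\phi_t$ has a strict maximum, equal to zero, at $x$, and $u_j-\phi_t\leq-1$ outside $B_{2/t}$. So along a subsequence $u_j-\phi_t$ has a global maximum at points $x_j\to x$, and $I_{j,x_j}\phi_t(x_j)\geq-\eta_j$. Let $j\to\infty$ and then $t\to0$, using Lemma \ref{lem:cont} both times.
\end{proof}

When $\sigma<2$, test functions need not be smooth. The next result is a version of the pointwise evaluation in \cite{CS09} and \cite{Lin16}.

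\begin{prop}\label{prop:pw}
Let $I\in\cI$ have $\sigma<2$, and let $IA\geq0\geq IB$ in $\R^n$ with $A(0)=B(0)=0$. Let $\phi\geq A$ and $\phi'\leq B$ be Borel functions with $|\phi|,|\phi'|\leq CP$. Assume that near the origin each has the form $X\cdot y+O(|y|^2)$, for its own vector $X$ with $\zeta+(1-|\zeta|)X\neq0$. Then \eqref{eq:F} defines $L\phi\,(0)$ and $L\phi'(0)$, and
$$
\sup_{a,b}\big(L_{ab}\phi\,(0)-L_{ab}\phi'(0)\big)\geq0 .
$$
\end{prop}
\begin{proof}
We have $P_-\leq\phi\leq P_+$, where $P_\pm=X\cdot y\pm C\min(|y|^2,|y|^{1+\beta})$, so \eqref{eq:dom} applies. The function $\phi_0=\max(A,P_-)\leq\phi$ is upper semicontinuous. It is therefore the pointwise limit of continuous functions $\phi_i$ with $\phi_0\leq\phi_i\leq P_+$, each of which equals $P_+$ near the origin. These are test functions, so $I\phi_i(0)\geq0$. By dominated convergence $L\phi_i(0)\to L\phi_0(0)$, uniformly in $k$. Thus $I\phi\,(0)\geq I\phi_0(0)\geq0$. Likewise $I\phi'(0)\leq0$, and the claim follows.
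\end{proof}

\section{Gradient regularity for constant exponents}\label{sec:const}
Here we prove Theorem \ref{thm:main}. The main step is Lemma \ref{lem:key}. From it we derive a H\"older estimate, a bound for slopes, and then a Liouville theorem. In Lemmas \ref{lem:sphere}--\ref{lem:key} we fix $K\geq2$ and a vector $X$ with
$$
K^{-1}\leq|X|\leq K,
$$
and the constants may depend on $K$. The first lemma handles the singularity of $J'$.

\begin{lem}\label{lem:sphere}
For $i=1,2$ let $v_i(\theta)=X\cdot\theta+g_i(\theta)$, where $g_i$ is Lipschitz on $S$ and $|g_i|+|\nabla g_i|\leq|X|/8$. Assume $|g_1-g_2|\leq d\leq1$. Then, for every Lipschitz function $h$ on $S$,
$$
\int_SJ'(v_1)\leq C,\qquad\int_S|J'(v_2)-J'(v_1)|\,|h|\leq C(d+d^{p-1})\int_S\big(|h|+|\nabla h|\big).
$$
\end{lem}
\begin{proof}
Where $|X\cdot\theta|\geq|X|/2$ we have $J'(v_1)\leq C$ and $|J'(v_2)-J'(v_1)|\leq Cd$. In the remaining band write $\theta=\sin t\,X/|X|+\cos t\,\theta'$, with $\theta'\perp X$ and $|t|<\pi/6$. The area element is comparable to $dt\,d\theta'$, and $\partial_tv_i\geq|X|/2$. Using $v_i$ as the variable of integration, we get $\int J'(v_1)\,dt\leq C$ and
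$$
\int|J'(v_2)-J'(v_1)|\,dt\leq\int_{|v_1|\leq2d}\big(J'(v_1)+J'(v_2)\big)dt+Cd\int_{|v_1|>2d}|J''(v_1)|\,dt\leq C(d+d^{p-1}).
$$
Finally, $\max_t|h|\leq C\int(|h|+|\partial_th|)\,dt$, and we integrate in $\theta'$.
\end{proof}

The second lemma deals with the local operators in $\cI_0$. We write $\mathcal M^+(H)$ for the maximum of $\tr(MH)$ over symmetric matrices with $c\leq M\leq C$.

\begin{lem}\label{lem:local}
Let $I\in\cI_0$ have $\sigma=2$, and let $IA\geq0\geq IB$ in $\R^n$ with $A(0)=B(0)=0$. Let $Q$ and $\psi$ be $C^2$ near the origin, with $|Q(z)|\leq K|z|^2$ and $|\nabla\psi(0)|\leq c$. Suppose that
$$
A(y)-B(z)-X\cdot(y-z)-Q(y-z)-\psi(y)
$$
has a local maximum at $(0,0)$. Then, for every unit vector $e$,
$$
\mathcal M^+(D^2\psi(0))+C|\nabla\psi(0)|\geq c\max\big(0,-\partial_{ee}Q(0)\big).
$$
\end{lem}
\begin{proof}
Let $\xi=\nabla\psi(0)$. We have $L\phi=\tr(M_L(\nabla\phi)D^2\phi)$, where $M_L=\frac12\int_SJ'(Z\cdot\theta)\,\theta\otimes\theta\,k\,d\theta$. The matrices $M=M_L(X+\xi)$ and $M'=M_L(X)$ lie between $c$ and $C$, and
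$$
|M-M'|\leq C|\xi|^{1/2}.
$$
This is trivial if $|\zeta|=1$. For $\zeta=0$ and $p\geq3/2$ it follows from Lemma \ref{lem:sphere}. For $p<3/2$ we rotate $\theta$ so that the direction of $X+\xi$ goes to that of $X$, and use \eqref{eq:lipk}.

Fix $\eta\in(0,1)$ and apply the theorem on sums \cite[Theorem 3.2]{CIL92} to $A-\psi$ and $B$. It gives matrices $H,H'$ such that $(X,H)$ is in the closed superjet of $A-\psi$ at $0$, $(X,H')$ is in the closed subjet of $B$ at $0$, and
$$
y\cdot Hy-z\cdot H'z\leq(y-z)\cdot D^2Q(0)(y-z)+\eta|y-z|^2\quad\text{for all }y,z .
$$
By the equations, for one of the $L_{ab}$ we have $\tr\big(M(H+D^2\psi(0))\big)-\tr(M'H')\geq-\eta$.

Write $M=\Sigma^2+c_1e\otimes e$ and $M'=\Sigma'^2+c_1e\otimes e$, with $c_1>0$ small and $\Sigma,\Sigma'\geq c$ symmetric. Then $|\Sigma-\Sigma'|^2\leq C|\xi|$. Taking for $y$ and $z$ the columns of $\Sigma$ and $\Sigma'$ gives $\tr(\Sigma^2H-\Sigma'^2H')\leq C|\xi|$. Taking $y=e$ and $z=\pm e$ gives $e\cdot(H-H')e\leq\min(0,4\partial_{ee}Q(0)+4\eta)$. We add these inequalities and let $\eta\to0$.
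\end{proof}

We now come to the two-point estimate. In it, $\delta$ measures the concavity of a modulus of continuity, and $d$ measures the size of a localizing term.

\begin{lem}\label{lem:key}
Let $I\in\cI_0$ and $IA\geq0\geq IB$ in $\R^n$. Assume $A(0)=B(0)=0$, $A\leq NP$ and $B\geq-NP$, where $N\geq1$. Let $0<\delta\leq1$, $|e|=1$ and $|\xi|\leq d$, and let $Q\in C^2(\overline B_{1/2})$ satisfy
$$
|Q(z)|\leq K|z|^2,\qquad Q(te)\leq-\delta t^2 .
$$
Suppose that
\begin{equation}\label{eq:two}
A(y)-B(z)\leq X\cdot(y-z)+Q(y-z)+\min\big(\xi\cdot y+d|y|^2,\ 2d|y|^\beta\big)
\end{equation}
whenever $|y-z|\leq1/2$ and $d|y|^\beta\leq1$. Then $dN^{p_1}\geq c\,\delta$.
\end{lem}
\begin{proof}
We may assume that $d$ is smaller than a given constant. In $B_1$ the minimum in \eqref{eq:two} equals $\psi(y):=\xi\cdot y+d|y|^2$. If $\sigma=2$, the result follows from Lemma \ref{lem:local}. From now on $\sigma<2$.

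\medskip\noindent{\bf Step 1: an intermediate function.}
Let $\tilde A=A-X\cdot y-\psi$ and $\tilde B=B-X\cdot y$. For $y,z\in\overline B_{1/4}$,
\begin{equation}\label{eq:two2}
\tilde A(z)-\tilde B(y)\leq Q(z-y)\leq K|z-y|^2 .
\end{equation}
In particular $\tilde A(z)\leq K|z|^2$. In $B_{1/4}$ define the Lipschitz function
$$
w(y)=\max_{|z|\leq1/4}\big(\tilde A(z)-2K|z-y|^2\big).
$$
A maximizer $z$ satisfies $K|z|^2-2K|z-y|^2\geq w(y)\geq-2K|y|^2$, and hence $|z-y|\leq3|y|$. Also $\nabla w(y)=4K(z-y)$ where $w$ is differentiable. With \eqref{eq:two2} this gives $\tilde A\leq w\leq\tilde B$ and
\begin{equation}\label{eq:w}
|w|\leq2K|y|^2,\qquad|\nabla w|\leq12K|y|,\qquad\tilde B-w\geq\frac{|\nabla w|^2}{16K}\quad\text{a.e.}
\end{equation}

Fix a small constant $\rho>0$. Put $g_1=\min(w-\tilde A,|y|^2)$, $g_2=\min(\tilde B-w,|y|^2)$ and
$$
\phi=\begin{cases}X\cdot y+w+\psi-g_1&\text{in }B_\rho,\\ \max(A,-NP)&\text{outside},\end{cases}
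\qquad
\phi'=\begin{cases}X\cdot y+w+g_2&\text{in }B_\rho,\\ \min(B,NP)&\text{outside}.\end{cases}
$$
Proposition \ref{prop:pw} applies to these functions. It is therefore enough to show that every $L=L_{ab}$ satisfies
\begin{equation}\label{eq:goal}
L\phi\,(0)-L\phi'(0)\leq-c\delta+CdN^{p_1}.
\end{equation}

Write $\theta=y/|y|$, $v=X\cdot\theta+w/|y|$ and $d\pi=(2-\sigma)k(y)|y|^{1-n-\sigma}dy$. Note that $c\leq\int_{B_\rho}|y|\,d\pi\leq C$, uniformly in $\sigma$. Let $\Phi(t)=J(t)$ if $\zeta=0$, and $\Phi(t)=J'(\zeta\cdot\theta)\,t$ if $|\zeta|=1$. The left-hand side of \eqref{eq:goal} equals $-G+T_1+T_2+T_3$, where
\begin{align*}
G&=\int_{B_\rho}\Big[\Phi\Big(v+\frac\psi{|y|}\Big)-\Phi\Big(v+\frac{\psi-g_1}{|y|}\Big)+\Phi\Big(v+\frac{g_2}{|y|}\Big)-\Phi(v)\Big]d\pi,\\
T_1&=\int_{B_\rho}\big[\Phi(v+\xi\cdot\theta+d|y|)-\Phi(v+\xi\cdot\theta)\big]d\pi,\\
T_2&=\pv\int_{B_\rho}\big[\Phi(v+\xi\cdot\theta)-\Phi(v)\big]d\pi,\qquad
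T_3=\int_{\R^n\setminus B_\rho}\Big[\Phi\Big(\frac\phi{|y|}\Big)-\Phi\Big(\frac{\phi'}{|y|}\Big)\Big]d\pi .
\end{align*}

\noindent{\bf Step 2: the good term.}
The integrand of $G$ is non-negative. Let $\bar y=y-2(y\cdot e)e$. Adding \eqref{eq:two2} for the pairs $(y,\bar y)$ and $(\bar y,y)$ gives
$$
(\tilde B-\tilde A)(y)+(\tilde B-\tilde A)(\bar y)\geq8\delta(y\cdot e)^2 .
$$
Since $g:=g_1+g_2\geq\min(\tilde B-\tilde A,|y|^2)$, it follows that $g(y)+g(\bar y)\geq\delta(y\cdot e)^2$.

Let $\nu=X/|X|$ if $\zeta=0$, and $\nu=\zeta$ otherwise. Let $\Gamma\subset S$ be the set where $|\theta\cdot e|$, $|\theta\cdot\nu|$ and $|\bar\theta\cdot\nu|$ all exceed a small dimensional constant. It is invariant under the reflection and covers half of $S$. If $\theta\in\Gamma$ and $\rho,d$ are small, then $\Phi'\geq c$ on the intervals that occur in $G$. Hence
\begin{equation}\label{eq:G1}
G\geq c\int_{B_\rho\cap\{\theta\in\Gamma\}}\frac g{|y|}\,d\pi\geq c\delta .
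\end{equation}
If $\zeta=0$ and $p<2$, then $\Phi'\geq c$ on these intervals for every $\theta$. By \eqref{eq:w} we have $g_2\geq c|\nabla w|^2$, so in this case also
\begin{equation}\label{eq:G2}
G\geq c\int_{B_\rho}\frac{|\nabla w|^2}{|y|}\,d\pi .
\end{equation}

\noindent{\bf Step 3: $T_1+T_2\leq G/2+Cd$.}
If $|\zeta|=1$, then $T_1\leq Cd$ and $T_2=0$. Let $\zeta=0$. By \eqref{eq:w}, for small $\rho$ and $d$ we can apply Lemma \ref{lem:sphere} on each sphere $\{|y|=r\}$ with $r\leq2\rho$. Its first estimate gives $T_1\leq Cd$.

Put $h=w/|y|$. Subtracting an odd function from the integrand, we find
$$
T_2=\int_{B_\rho}\int_0^1h\,\big[J'(X\cdot\theta+th+\xi\cdot\theta)-J'(X\cdot\theta+th)\big]\,dt\,d\pi .
$$
By Fubini's theorem, $\int_0^\rho|w(r\theta)|r^{-1-\sigma}dr\leq\int_0^\rho|\nabla w(r\theta)|r^{-\sigma}dr$ for a.e.\ $\theta$. So the second estimate of Lemma \ref{lem:sphere} gives
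$$
|T_2|\leq C(d+d^{p-1})\int_{B_\rho}|\nabla w|\,d\pi .
$$
If $p\geq2$, this is at most $Cd$ by \eqref{eq:w}. If $3/2\leq p<2$, the Cauchy--Schwarz inequality and \eqref{eq:G2} bound it by $C\sqrt{dG}\leq G/2+Cd$.

If $p<3/2$ we change variables instead. Let
$$
W=X\cdot y+w,\qquad Ty=y+\frac{\xi\cdot y}{|X|^2}X,\qquad\mathcal N(y)=\frac{(2-\sigma)k(y)}{|y|^{n+sp}} .
$$
Then $T_2=\pv\int_{B_\rho}[J(W+\xi\cdot y)-J(W)]\,\mathcal N\,dy$, and $W(Ty)=W(y)+\xi\cdot y+O(d|y|^2)$ by \eqref{eq:w}. By \eqref{eq:elem} and Lemma \ref{lem:sphere}, replacing $W+\xi\cdot y$ by $W\circ T$ changes $T_2$ by $O(d)$. The function $D=J(W)-J(X\cdot y)$ satisfies $\int_S|D(r\theta)|\,d\theta\leq Cr^p$, and we obtain
$$
T_2=O(d)+\int D(y)\Big[\frac{\mathcal N(T^{-1}y)}{\det T}\chi_{TB_\rho}-\mathcal N(y)\chi_{B_\rho}\Big]dy .
$$
By \eqref{eq:lipk} the bracket is $O(d\,\mathcal N)$, except in a shell of width $Cd$ around $\partial B_\rho$, where it is $O(\mathcal N)$. Hence $|T_2|\leq Cd$.

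\medskip\noindent{\bf Step 4: $T_3\leq CdN^{p_1}$.}
Since $|\phi|,|\phi'|\leq NP$, the region $d|y|^\beta>1$ contributes at most
$$
CN^{p_1}\int_{d^{-1/\beta}}^\infty r^{\tau/2-\sigma}\,dr\leq CdN^{p_1}.
$$
In the remaining region the integrand is positive only on the set $U$ where $\phi>\phi'$. There $\phi=A$, $\phi'=B$ and $0<A-B\leq2d|y|^\beta$. If $|\zeta|=1$ or $p\geq2$, the positive part of the integrand therefore has integral at most $CdN^{p_1}$ in $\theta$, for each radius. The claim follows because $\sigma\geq1+\tau$.

Let $\zeta=0$ and $p<2$. For $R=2^i\rho$, $i\geq0$, put $U_R=U\cap\{R\leq|y|<2R\}$ and $\eta=4dR^\beta$. Suppose that $y$ and $y+t\nu$ lie in $U_R$, where $0<t\leq t_0:=1/(2K^2)$. Then \eqref{eq:two} gives
$$
B(y)<A(y)\leq B(y+t\nu)-\frac t{2K}+\eta .
$$
So for any $l>0$, the set $U_R\cap\{|B|+\eta\leq l\}$ meets each segment of length $t_0$ parallel to $\nu$ in a set of diameter at most $Cl$. Its measure is therefore at most $CR^n\min(1,l)$. Consequently,
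$$
\int_{U_R}\big(J(A)-J(B)\big)dy\leq C\eta\int_{U_R}(|B|+\eta)^{p-2}dy\leq C\eta R^n .
$$
Thus $U$ contributes at most $Cd\sum_RR^{\beta-sp}\leq Cd$ to $T_3$.

Steps 2--4 prove \eqref{eq:goal}.
\end{proof}

The case $d=0$ already gives H\"older estimates that are uniform in the order and in the tilt.

\begin{prop}\label{prop:holder}
Let $\gamma\in(0,1)$ and $I\in\cI$. If $|u|\leq P$ in $\R^n$ and $|Iu|\leq1$ in $B_2$, then $[u]_{C^\gamma(B_1)}\leq C$, where $C$ depends only on $\gamma$ and universal constants.
\end{prop}
\begin{proof}
Otherwise there is a sequence of such $I$ and $u$, with points $x_0,x_0'\in B_1$ and numbers $M\to\infty$, such that $u(x_0)-u(x_0')>4M|x_0-x_0'|^\gamma$. We omit the index. Let $q$ be the slope of the tilt. Define $r_*\in[0,\infty]$ by $2\gamma Mr_*^{\gamma-1}=|q|$, and put
$$
\omega(t)=\min\big(4Mt^\gamma,\ Mt^\gamma+3Mr_*^\gamma\big).
$$
The corner at $r_*$ keeps $\omega'$ away from $|q|$. The function
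$$
u(x)-u(x')-\omega(|x-x'|)-288|x-x_0|^2
$$
has a positive maximum over $\overline B_{3/2}\times\overline B_{3/2}$, at a point $(x,x')$. Write $x-x'=re$ with $|e|=1$. Since $|u|\leq9$ in $B_2$, we have $|x-x_0|\leq1/4$ and $0<Mr^\gamma\leq18$. In particular $r\to0$.

Let $a=4$ if $r\leq r_*$ and $a=1$ otherwise. Then $\omega(t)-\omega(r)\leq aM(t^\gamma-r^\gamma)$ for all $t$. With $\mu=Mr^{\gamma-1}\geq M$, put
$$
A(y)=\frac{u(x+ry)-u(x)}{\mu r},\qquad B(z)=\frac{u(x'+rz)-u(x')}{\mu r}.
$$
By maximality,
\begin{equation}\label{eq:hold}
A(y)-B(z)\leq a\big(|e+y-z|^\gamma-1\big)+C|y|/M\qquad\text{for }|y|,|z|\leq\frac1{8r}.
\end{equation}
Taking $z=0$ or $y=0$, and using $|u|\leq P$ for larger arguments, we get $A\leq CP$ and $B\geq-CP$. By \eqref{eq:scale}, $|\tilde IA|$ and $|\tilde IB|$ are at most $M^{1-p_0}$ in $B_{1/(8r)}$. The slope of $\tilde I$ has length $2\gamma(r/r_*)^{1-\gamma}$. With $X=a\gamma e$, this length is either at most $|X|/2$ or at least $2|X|$.

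Pass to a subsequence along which $a$, $e$ and $\tilde I$ converge, and $-A$ and $B$ $\Gamma$-converge. The latter is possible because every sequence of functions on $\R^n$ has a $\Gamma$-convergent subsequence \cite[Theorem 8.5]{DM93}. It means that the upper relaxed limit $A_\infty$ of $A$ and the lower relaxed limit $B_\infty$ of $B$ are attained, at every point, along the whole subsequence. Hence \eqref{eq:hold} passes to the limit:
$$
A_\infty(y)-B_\infty(z)\leq a\big(|e+y-z|^\gamma-1\big),\qquad A_\infty(0)=B_\infty(0)=0 .
$$
By Lemma \ref{lem:stab}, $I_\infty A_\infty\geq0\geq I_\infty B_\infty$ in $\R^n$. If $I_\infty$ has a finite slope $q_\infty$, we remove the tilt by adding $q_\infty\cdot y$ to both functions. This replaces $X$ by $X+q_\infty\neq0$. In either case Lemma \ref{lem:key} applies, for some $K$ and $\delta>0$, with $d=0$. This is a contradiction.
\end{proof}

From now on we fix $\kappa=\beta/4$ and a universal $\gamma\in(0,1)$ such that
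\begin{equation}\label{eq:gamma}
(1-\gamma)(1+p_1)+\kappa\leq\gamma\beta/2 .
\end{equation}
By an \emph{entire solution} we mean a solution of $Iu=0$ in $\R^n$ for some $I\in\cI_0$. In the next lemma it is essential that $R$ does not depend on $\e$.

\begin{lem}\label{lem:slope}
There is a universal $R\geq2$ with the following property. Let $u$ be an entire solution, $0<\e\leq1$ and $R_\e=3R\e^{-1/\beta}$. Suppose that, with $r=|x-x'|$,
\begin{align}
|u(x)-u(x')|&\leq16(r^\gamma+r^{1+\beta})&&\text{for }|x|\leq4R,\label{eq:s1}\\
u(x)-u(x')&\leq r&&\text{for }|x|\leq4R,\ \tfrac12\leq r\leq1,\label{eq:s2}\\
u(x)-u(x')&\leq r+\e r^\gamma&&\text{for }|x|\leq R_\e,\ r\leq1.\label{eq:s3}
\end{align}
Then $\Lip(u;B_1)\leq1+\e/2$.
\end{lem}
\begin{proof}
Let $\omega(t)=t+\frac\e2(t-t^{1+\kappa})$, so that $t\leq\omega(t)\leq(1+\e/2)t$ on $[0,1]$. If the conclusion fails, then for some $x_0\in B_1$ the function
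$$
u(x)-u(x')-\omega(|x-x'|)-\e|x-x_0|^2/R^2
$$
has a positive maximum over $\{|x|\leq R_\e,\ |x-x'|\leq1\}$. Let it be attained at $(x,x')$, with $x-x'=re$, $|e|=1$ and $r>0$. By \eqref{eq:s3}, $|x-x_0|\leq Rr^{\gamma/2}$. Thus $|x|\leq2R$, and \eqref{eq:s2} gives $r<1/2$.

We apply Lemma \ref{lem:key} to $A(y)=(u(x+ry)-u(x))/r$ and $B(z)=(u(x'+rz)-u(x'))/r$, with
$$
X=\omega'(r)e,\qquad Q(z)=\frac{\omega(r|e+z|)-\omega(r)}r-X\cdot z,\qquad\xi=\frac{2\e(x-x_0)}{R^2},
$$
$$
\delta=\frac{\kappa\e r^\kappa}6,\qquad N=32r^{\gamma-1},\qquad d=2\e r^{\gamma-1}\Big(\frac{r^{\gamma/2}}R\Big)^\beta .
$$
The conditions on $X$ and $Q$ hold with a universal $K$. The growth bounds follow from \eqref{eq:s1}, and $|\xi|\leq2\e r^{\gamma/2}/R\leq d$.

To check \eqref{eq:two}, let $|y-z|\leq1/2$ and $d|y|^\beta\leq1$. Then $r|y|\leq R\e^{-1/\beta}$, so $(x+ry,x'+rz)$ lies in the set over which we maximized. Let
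$$
\Delta=A(y)-B(z)-X\cdot(y-z)-Q(y-z),\qquad t=r^{\gamma/2}|y|/R .
$$
Maximality gives $\Delta\leq\xi\cdot y+\e r|y|^2/R^2$. This is at most $\xi\cdot y+d|y|^2$, and also at most $\e(2t+t^2)$. On the other hand, \eqref{eq:s3} and the positivity of the maximum give $\Delta\leq2\e r^{\gamma-1}$. The last two bounds imply $\Delta\leq3\e r^{\gamma-1}t^\beta\leq2d|y|^\beta$, which proves \eqref{eq:two}.

Lemma \ref{lem:key} and \eqref{eq:gamma} now yield $c\e r^\kappa\leq dN^{p_1}\leq C\e r^\kappa R^{-\beta}$. This is false for a large universal $R$.
\end{proof}

If $u$ is an entire solution with $|u|\leq P$, then by Proposition \ref{prop:holder}, rescaled to $B_{8R}$, a small universal multiple of $u$ satisfies \eqref{eq:s1}--\eqref{eq:s3} with $\e=1$. Hence every entire solution satisfies
\begin{equation}\label{eq:lip}
\Lip(u;B_1)\leq C\sup_{\R^n}|u|/P .
\end{equation}

\begin{lem}\label{lem:rigid}
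Let $u$ be a $1$-Lipschitz entire solution with $u(x)-u(x')=|x-x'|$ for some $x\neq x'$. Then $u$ is affine and $|\nabla u|=1$.
\end{lem}
\begin{proof}
By scaling we may assume that $e=x-x'$ is a unit vector. We claim that for every $z$ there are points $z^\pm$ with $|z^\pm-z|=1$ and $u(z^\pm)=u(z)\pm1$.

\noindent{\bf Case 1: $\sigma<2$.}
Let $A=u(x+\cdot)-u(x)$ and $B=u(x'+\cdot)-u(x')$. Then
$$
A(y)-B(z)\leq|e+y-z|-1\leq e\cdot(y-z)+\tfrac12|y-z|^2 .
$$
So $\phi=\max(A,e\cdot y-|y|^2)$ and $\phi'=\min(B,e\cdot y+|y|^2)$ satisfy $\phi\leq\phi'$. Equality at $y\neq0$ implies $A(y)=B(y)$. Since $k\geq\lambda$, Proposition \ref{prop:pw} forces $\phi=\phi'$ a.e. Hence $u(z+e)=u(z)+1$ for all $z$.

\noindent{\bf Case 2: $\sigma=2$.}
We use Hopf's barrier. The function
$$
m(z)=\max_{z'}\big[u(z)-u(z')-|z-z'|-(|z-z'|-1)^2\big]
$$
is continuous and non-positive. It vanishes exactly where $z^-$ exists, and in particular at $x$. Suppose $m\not\equiv0$. Then there is a ball $B_\rho(z_1)$ whose closure meets $\{m=0\}$ in a single boundary point $z_0$.

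Let $\psi=\exp(-\mu\rho^2)-\exp(-\mu|z-z_1|^2)$. For large $\mu$ we have $\mathcal M^+(D^2\psi)+C|\nabla\psi|<0$ in $B_{\rho/2}(z_0)$. For small $t>0$, the function $m-t\psi$ is negative on $\partial B_{\rho/2}(z_0)$ and zero at $z_0$. So it has an interior maximum at a point $z$ with $m(z)\geq-1/16$. The corresponding $z'$ satisfies $3/4\leq|z-z'|\leq5/4$. Lemma \ref{lem:local} applies at $(z,z')$, with $t\psi$ and a universal $K$, and gives a contradiction. Thus $z^-$ always exists. The same argument for $-u$ gives $z^+$.

\smallskip
Iterating the claim from the origin, we find points $z_{\pm i}$ with $|z_{\pm i}|\leq i$ and $u(z_{\pm i})=u(0)\pm i$. Since $u$ is $1$-Lipschitz, $z_{\pm i}=\pm ie_i$ for a unit vector $e_i$, and
$$
i-|z-ie_i|\leq u(z)-u(0)\leq|z+ie_i|-i .
$$
Along a subsequence $e_i\to e_\infty$, and we obtain $u(z)=u(0)+e_\infty\cdot z$.
\end{proof}

Together, the last two lemmas show that a solution whose Lipschitz constant is almost the same at all large scales is almost affine.

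\begin{lem}\label{lem:flat}
Let $0<\alpha_j\to0$, and let $u_j$ be entire solutions with $u_j(0)=0$ and $\Lip(u_j;B_1)=1$. Suppose that for every $t\geq1$
$$
\Lip(u_j;B_t)\leq4t^{\alpha_j},\qquad\lim_{j\to\infty}\Lip(u_j;B_t)=1 .
$$
Then there is a linear function $\ell$ with $|\nabla\ell|=1$ such that, along a subsequence, $\sup|u_j-\ell|/(1+|x|)^{1+b}\to0$ for every $b>0$.
\end{lem}
\begin{proof}
By compactness of $\cI_0$ and Lemma \ref{lem:stab}, a subsequence converges locally uniformly to a $1$-Lipschitz entire solution $u$. In view of the growth bound, it suffices to show that $u$ is linear with $|\nabla u|=1$.

Suppose not. By Lemma \ref{lem:rigid} and compactness, there is $\e\in(0,1]$ such that $(1+\e)(u(x)-u(x'))\leq|x-x'|$ whenever $|x|\leq4R$ and $1/2\leq|x-x'|\leq1$. Then $(1+3\e/4)u_j$ satisfies \eqref{eq:s1}--\eqref{eq:s3} for large $j$. Lemma \ref{lem:slope} gives $1+3\e/4\leq1+\e/2$, which is absurd.
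\end{proof}

For a locally bounded function $u$, let $\ell_r$ be a best uniform affine approximation of $u$ in $B_r$, and put
$$
E(u,r)=r^{-1}\sup_{B_r}|u-\ell_r| .
$$
Suppose that $E(u,\rho)\leq M\rho^\alpha$ for $r\leq\rho\leq t$. Comparing consecutive dyadic radii gives
\begin{equation}\label{eq:dyadic}
|\nabla\ell_t-\nabla\ell_r|+t^{-1}|\ell_t(0)-\ell_r(0)|\leq C_\alpha Mt^\alpha .
\end{equation}

\begin{lem}\label{lem:blow}
Let $0<\alpha\leq\beta$ and $R_j\to\infty$. Let $I_j\in\cI$ have zero tilt and exponent $p_j$. Suppose that $|I_jv_j|\leq\eta_j$ in $B_{R_j}$ and
$$
E(v_j,1)=1,\qquad E(v_j,t)\leq2t^\alpha\quad\text{for }t\geq1 .
$$
Let $q_j$ be the gradient of a best affine approximation of $v_j$ in $B_1$, and assume $\eta_j(1+|q_j|)^{2-p_j}\to0$. Then there is a non-affine entire solution $v$ with $|v|\leq C(1+|x|)^{1+\alpha}$. If $|q_j|\to\infty$, its operator has $|\zeta|=1$.
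\end{lem}
\begin{proof}
Let $w_j$ be $v_j$ minus that affine approximation. By \eqref{eq:dyadic}, $|w_j|\leq C_\alpha(1+|x|)^{1+\alpha}$. By \eqref{eq:tilt}, $w_j$ satisfies an equation with tilt $q_j/(1+|q_j|)$ whose right-hand side tends to zero. By Proposition \ref{prop:holder}, rescaled, the $w_j$ are equicontinuous on every ball for large $j$. By Lemma \ref{lem:stab}, a subsequence converges locally uniformly to a solution of $Iw=0$ in $\R^n$, and $E(w,1)=1$. If $|\zeta|=1$ we take $v=w$. Otherwise we take $v=w+q\cdot x$, where $q$ is the slope of $I$.
\end{proof}

\begin{prop}\label{prop:liouville}
There is a universal $\alpha\in(0,\beta]$ such that every entire solution with $|u|\leq C(1+|x|)^{1+\alpha}$, for some $C$, is affine.
\end{prop}
\begin{proof}
Both steps below argue by contradiction. They start from non-affine entire solutions $u_j$ with $|u_j|\leq C_j(1+|x|)^{1+\alpha_j}$, where $\beta\geq\alpha_j\to0$. By \eqref{eq:lip}, rescaled, $t^{-\alpha_j}\Lip(u_j;B_t)$ is bounded for $t\geq1$. We use the following selection: if $\varrho(t)t^{-\alpha_j}$ is positive and bounded for large $t$, then there are arbitrarily large $t_j$ with
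\begin{equation}\label{eq:select}
\varrho(t\,t_j)\leq(1+1/j)\,t^{\alpha_j}\varrho(t_j)\quad\text{for all }t\geq1 .
\end{equation}

\noindent{\bf Step 1: operators with $|\zeta|=1$.}
Here we may subtract affine functions from solutions. Apply \eqref{eq:select} to $\varrho(t)=\min_q\Lip(u_j-q\cdot x;B_t)$. After rescaling and subtracting an affine function, we have $u_j(0)=0$, $\varrho(1)=\Lip(u_j;B_1)=1$ and $\varrho(t)\leq(1+1/j)t^{\alpha_j}$ for $t\geq1$.

Let $q$ attain the minimum in $\varrho(t)$. For $0<\vartheta<1$ we have, a.e.\ in $B_1$,
$$
|\nabla u_j-\vartheta q|^2\leq1-\vartheta+\vartheta\varrho(t)^2-\vartheta(1-\vartheta)|q|^2 .
$$
The right-hand side is at least $\varrho(1)^2=1$. Letting $\vartheta\to0$ gives $|q|^2\leq\varrho(t)^2-1$, and so
$$
\Lip(u_j;B_t)\leq\varrho(t)+\sqrt{\varrho(t)^2-1}.
$$
Lemma \ref{lem:flat} therefore applies. Then \eqref{eq:lip}, used for $u_j-\ell$, gives $\varrho(1)\to0$, a contradiction. So the proposition holds for $|\zeta|=1$, with some exponent $\alpha_*\in(0,\beta]$.

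\medskip\noindent{\bf Step 2: operators with $\zeta=0$.}
We may assume $\alpha_j<\alpha_*$. Apply \eqref{eq:select} to $\varrho(t)=\Lip(u_j;B_t)$, and put
$$
v_j(x)=\frac{u_j(t_jx)-u_j(0)}{t_j\varrho(t_j)} .
$$
For some $\rho_j$ we have $E(u_j,\rho_j)>0$, and $E(v_j,\rho_j/t_j)=E(u_j,\rho_j)/\varrho(t_j)$. Since $\alpha_j<\alpha_*$, we can take $t_j$ so large that $E(v_j,r)\geq r^{\alpha_*}$ for $r=\rho_j/t_j<1$.

Lemma \ref{lem:flat} applies to $v_j$. Along a subsequence,
$$
0<\e_j:=\sup_{t\geq1}t^{-\alpha_*}E(v_j,t)\to0,
$$
and the best affine approximations of $v_j$ in $B_1$ have gradients of length $1+o(1)$. Since $E(v_j,\cdot)$ is continuous, there is a largest $r_j<1$ with $E(v_j,r_j)=2\e_jr_j^{\alpha_*}$. By \eqref{eq:dyadic}, the best approximations in $B_{r_j}$ also have gradients of length $1+o(1)$.

The functions $v_j(r_jx)/(2\e_jr_j^{1+\alpha_*})$ thus satisfy the hypotheses of Lemma \ref{lem:blow}, with $\alpha=\alpha_*$, $\eta_j=0$ and $|q_j|\to\infty$. Its conclusion contradicts Step 1.
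\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha$ be as in Proposition \ref{prop:liouville}. We claim that there is a universal $C$ such that, for every $I\in\cI$ with zero tilt,
\begin{equation}\label{eq:claim}
|u|\leq1\text{ in }\R^n\ \text{ and }\ |Iu|\leq1\text{ in }B_1\quad\Longrightarrow\quad E(u,r)\leq Cr^\alpha\ \text{ for all }r>0 .
\end{equation}
The theorem follows by normalizing $u$, applying \eqref{eq:claim} around every point of $B_1$, and using Campanato's characterization of $C^{1,\alpha}$.

Suppose that \eqref{eq:claim} fails along a sequence $u_j$. Since $E(u_j,r)\leq1/r$, we can choose $r_j\to0$ such that
$$
\Theta_j:=r_j^{-\alpha}E(u_j,r_j)\to\infty,\qquad E(u_j,r)\leq2\Theta_jr^\alpha\quad\text{for }r\geq r_j .
$$
Let $v_j(x)=u_j(r_jx)/(\Theta_jr_j^{1+\alpha})$. Then $E(v_j,1)=1$ and $E(v_j,t)\leq2t^\alpha$ for $t\geq1$. By \eqref{eq:dyadic}, applied to $u_j$ between the radii $r_j$ and $1$, the gradients in Lemma \ref{lem:blow} satisfy $|q_j|\leq Cr_j^{-\alpha}$.

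By \eqref{eq:scale}, $|I_jv_j|\leq\eta_j=r_j^{\sigma_j-1}(\Theta_jr_j^\alpha)^{1-p_j}$ in $B_{1/r_j}$. Since $\alpha\leq\beta$,
\begin{equation}\label{eq:rhs}
\eta_j(1+|q_j|)^{2-p_j}\leq C\,\Theta_j^{1-p_j}\,r_j^{\sigma_j-1-\alpha\max(1,p_j-1)}\leq C\,\Theta_j^{1-p_0}\to0 .
\end{equation}
Lemma \ref{lem:blow} gives a non-affine entire solution, contradicting Proposition \ref{prop:liouville}.
\end{proof}

\section{Variable exponents}
We now prove Theorem \ref{thm:var}. The equations obtained in the limit will still be translation invariant, so Lemma \ref{lem:key} and Proposition \ref{prop:liouville} can be used as they stand.

Call a family $I_x=\inf_a\sup_bL_{ab}(x)$, $x\in D$, \emph{$\e$-steady} if its members have a common tilt, $\sigma(x)<2$, and the left-hand side of \eqref{eq:osc} is at most $\e$ for all $x,x'\in D$. The transformations \eqref{eq:tilt} and \eqref{eq:scale} preserve this property, since the new tilt does not depend on $p$ or $\sigma$. Both formulas hold at each point with the exponents of that point.

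\begin{lem}\label{lem:steady}
Let $I_{j,x}$, $x\in D_j$, be $\e_j$-steady, with $\e_j\to0$. Then, along a subsequence, $\sup_{x\in D_j}\dist(I_{j,x},I)\to0$ for some $I\in\cI$.
\end{lem}
\begin{proof}
Since $\cI$ is compact, it suffices to show that the distance between $L_{ab}(x)$ and $L_{ab}(x')$ tends to zero, uniformly in $a,b,x,x'$. Let $\sigma$ and $\sigma'$ be the two orders. The ratio $\vartheta=(2-\sigma')/(2-\sigma)$ tends to $1$, so $\sigma-\sigma'\to0$. For $\rho\geq1$, the substitution $t=r^{2-\sigma}$ gives
$$
\int_0^\rho\big|(2-\sigma)r^{1-\sigma}-(2-\sigma')r^{1-\sigma'}\big|\,dr\leq\int_0^\rho|1-\vartheta t^{\vartheta-1}|\,dt\to0 .
$$
The two coefficients are bounded and differ by at most $\e_j$. So the difference of the two measures tends to zero in total variation on compact sets.
\end{proof}

\begin{prop}\label{prop:holdervar}
For every $\gamma\in(0,1)$ there is $\e_1>0$ such that Proposition \ref{prop:holder} holds for $\e_1$-steady families. Lemma \ref{lem:blow} holds for $\e_j$-steady families with $\e_j\to0$, provided that $\eta_j(x)(1+|q_j|)^{2-p_j(x)}\to0$ uniformly in $x$.
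\end{prop}
\begin{proof}
If the first statement fails, we obtain a sequence as in the proof of Proposition \ref{prop:holder}, now with $1/j$-steady families. The construction of $A$ and $B$ there involves only the tilt. The bound $M^{1-p_0}$ for the rescaled right-hand sides holds for all exponents. The operators for $A$ and for $B$ belong to one rescaled $1/j$-steady family, so by Lemma \ref{lem:steady} they converge uniformly to the same $I_\infty$. Lemma \ref{lem:stab} gives $I_\infty A_\infty\geq0\geq I_\infty B_\infty$, and Lemma \ref{lem:key} gives the same contradiction.

For the second statement we repeat the proof of Lemma \ref{lem:blow}. Equicontinuity comes from the first statement, and the limit equation from Lemmas \ref{lem:steady} and \ref{lem:stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
We claim that \eqref{eq:claim} holds for $\e_0$-steady families in $B_1$, with universal $\e_0$ and $C$. If not, we get a sequence $u_j$ with $1/j$-steady families, and we define $r_j$, $\Theta_j\to\infty$ and $v_j$ as before. The estimate \eqref{eq:rhs} holds at every point, and its right-hand side does not depend on the point. By Proposition \ref{prop:holdervar} there is a non-affine entire solution of growth $1+\alpha$. This contradicts Proposition \ref{prop:liouville}.

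Now let $u$ be as in the theorem, and let $M$ be the quantity in parentheses in its estimate. Then $\|f\|_{L^\infty}\leq M^{p(x)-1}$ for all $x$. So for every $x_0\in B_1$, the function $u(x_0+r_0x/2)/M$ satisfies the hypotheses of \eqref{eq:claim} for an $\e_0$-steady family. We conclude as for Theorem \ref{thm:main}.
\end{proof}

\section{A non-differentiable solution}
We prove Theorem \ref{thm:ex}. Here $p$ and $s$ are fixed, $p_0=p$, $\zeta=0$, and \eqref{eq:lipk} is not imposed. The assumption on the exponents says that
$$
\vartheta:=p+1-\sigma\in(0,1/3).
$$
We write $\|\cdot\|$ for the norm of $L^1(m_\sigma)$.

The function $u$ is even, Lipschitz and homogeneous of degree one. For $|x|=1$,
$$
\nabla u=\big((2-u)x_1,\,-(2+u)x_2\big),\qquad1\leq|\nabla u|\leq2 .
$$
Put $\nu(x)=\nabla u/|\nabla u|$ and $H_x(\theta)=\frac12\theta\cdot D^2u(x)\theta$. We have $H_x\geq1/2$ on unit vectors of the first factor orthogonal to $x_1$. We have $H_x\leq-1/2$ on unit vectors of the second factor orthogonal to $x_2$. Thus $H_x$ takes both signs on the equator $S\cap\nu(x)^\perp$.

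Write $x=(\cos t\,\hat x_1,\sin t\,\hat x_2)$ with unit vectors $\hat x_i$ and $0\leq t\leq\pi/2$. Then $\nu(x)=(\cos\varphi\,\hat x_1,-\sin\varphi\,\hat x_2)$, where
$$
\varphi'(t)=\frac{3\cos^22t}{4-3\cos^22t},\qquad\cos\varphi\geq\tfrac12\cos t,\qquad\sin\varphi\geq\tfrac12\sin t .
$$
In particular $|\varphi(t)-\varphi(t')|\geq c|t-t'|^3$. If $z\in S$ has angle $t'$, then
$$
|x-z|^2=2-2\cos(t-t')+\cos t\cos t'\,|\hat x_1-\hat z_1|^2+\sin t\sin t'\,|\hat x_2-\hat z_2|^2 .
$$
The same formula holds for $|\nu(x)-\nu(z)|^2$, with $\varphi$ in place of $t$. Hence
\begin{equation}\label{eq:gauss}
|\nu(x)-\nu(z)|\geq c|x-z|^3\qquad\text{for }x,z\in S .
\end{equation}

For $x\neq0$, let $F_x$ be the even part in $\theta$ of the integrand $F$ in \eqref{eq:F}, with $\phi=u$. Then $L_k^{s,p}u\,(x)=\int F_xk\,dm_\sigma$ and $F_{-x}=F_x$. The function $F_x$ is continuous for $r>0$, and by \eqref{eq:dom} it depends continuously on $x$ in $L^1(m_\sigma)$. As $r\to0$,
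\begin{equation}\label{eq:asym}
\begin{aligned}
F_x&\to J'(\nabla u(x)\cdot\theta)H_x(\theta),&r\partial_rF_x&\to0&&\text{if }\theta\cdot\nu(x)\neq0,\\
r^{2-p}F_x&\to J(H_x(\theta)),&r^{3-p}\partial_rF_x&\to(p-2)J(H_x(\theta))&&\text{if }\theta\cdot\nu(x)=0\neq H_x(\theta).
\end{aligned}
\end{equation}
In particular $F_x$ changes sign. The dilations $D_tF(\theta,r)=t^{\sigma-2}F(\theta,r/t)$ preserve norms and integrals, and $F_{tx}$ is a positive multiple of $D_tF_x$.

\begin{lem}\label{lem:ex1}
If $x,z\in S$ are sufficiently close and $b,t\in[1/2,2]$, then
$$
\Big|\int(F_x-F_z)\,dm_\sigma\Big|\leq C|x-z|,\qquad\|F_x-bD_tF_z\|\geq c|x-z|^{3\vartheta}.
$$
\end{lem}
\begin{proof}
Let $T$ be a multiple of a rotation with $\nabla u(z)\cdot Ty=\nabla u(x)\cdot y$ and $|T-\mathrm{Id}|\leq C|x-z|$. Substituting $Ty$ for $y$ in $L_1^{s,p}u\,(z)$ only multiplies the kernel by a constant $1+O(|x-z|)$. Moreover,
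$$
\big|u(z+Ty)-u(z)-u(x+y)+u(x)\big|\leq C|x-z|\min(|y|^2,|y|).
$$
The level sets of $u$ lie in algebraic hypersurfaces of degree four. By Crofton's formula they have area at most $C\rho^{n-1}$ in any ball of radius $\rho$. Since $1\leq|\nabla u|\leq2$, the coarea formula gives
$$
\int_{B_\rho}|u(x+y)-u(x)|^{p-2}\,dy\leq C\rho^{n+p-2}.
$$
By \eqref{eq:elem}, the first quantity in the lemma is at most $C|x-z|\big(1+\sum_\rho\rho^{-\sigma}\min(\rho^2,\rho)\big)$, summed over dyadic $\rho$. The sum converges since $1<\sigma<2$.

For the second estimate let $d=|\nu(x)-\nu(z)|$. On a fixed portion of the equator of $x$ we have both $H_x\geq1/4$ and $|\theta\cdot\nu(z)|\geq c_0d$. Consider the pairs $(\theta,r)$ with $\theta$ within distance $\eta d$ of this portion and $r\leq\eta d$, where $\eta$ is small. There \eqref{eq:F} gives $F_x\geq c(\eta d)^{p-2}$, while \eqref{eq:dom} gives $|bD_tF_z|\leq Cd^{p-2}$. For a small fixed $\eta$ we thus have $F_x-bD_tF_z\geq d^{p-2}$ on a set of $m_\sigma$-measure at least $cd^{3-\sigma}$. So the norm is at least $cd^{\vartheta}$, and we use \eqref{eq:gauss}.
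\end{proof}

\begin{lem}\label{lem:ex2}
There is $\Lambda\geq1$ such that $G=aF_x-bF_z$ satisfies $\|G^-\|\leq\Lambda\|G^+\|$ for all $x,z\neq0$ and $a,b\geq0$.
\end{lem}
\begin{proof}
Suppose not. After a dilation, there are $x_j,z_j\in S$, $t_j>0$ and $a_j,b_j\geq0$ with $\max(a_j,b_j)=1$ such that
$$
G_j=a_jF_{x_j}-b_jD_{t_j}F_{z_j}\quad\text{satisfies}\quad\|G_j^+\|<\|G_j^-\|/j .
$$
We may assume that $x_j,z_j,a_j,b_j$ converge to $x,z,a,b$, and that $t_j\to t\in[0,\infty]$.

If $t=0$ or $t=\infty$, the two terms of $G_j$ concentrate on disjoint sets. Then $\|G_j^+\|\to a\|F_x^+\|+b\|F_z^-\|>0$, which is impossible. Hence $0<t<\infty$, and $aF_x\leq bD_tF_z$ for all $r>0$. As both functions change sign, $a,b>0$.

By \eqref{eq:asym}, $F_x\to+\infty$ as $r\to0$ on an open part of the equator of $x$. That part must lie in the equator of $z$, so $\nu(z)=\pm\nu(x)$. Since $\nu$ is odd, \eqref{eq:gauss} gives $z=\pm x$, and we may assume $z=x$. Since $H_x$ takes both signs, on and off the equator, the two lines of \eqref{eq:asym} give $a=bt^{\sigma-2}$ and $a=bt^{\sigma-p}$. Thus $t=a=b=1$, and we may normalize so that $a_j=1$.

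Let $\eta_j=|x_j-z_j|+|t_j-1|+|b_j-1|$, which is positive and tends to zero. Lemma \ref{lem:ex1} gives
$$
c|x_j-z_j|^{3\vartheta}\leq\|G_j\|\leq3\Big|\int G_j\,dm_\sigma\Big|\leq C\eta_j .
$$
Since $3\vartheta<1$, we get $|x_j-z_j|=o(\eta_j)$. We also get $\|G_j^+\|=o(\eta_j)$.

Consider the open set of $(\theta,r)$ with $0<r<1/2$ and $u(x\pm r\theta)\neq u(x)$. There $F$ is smooth in all its variables, so along a subsequence
$$
G_j/\eta_j\to c_1F_x+c_2\,r\partial_rF_x,\qquad(c_1,c_2)\neq(0,0).
$$
By Fatou's lemma and continuity, this limit is non-positive throughout the set. The first line of \eqref{eq:asym} then gives $c_1=0$, and the second gives $c_2=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $\Lambda$ be as in Lemma \ref{lem:ex2}. Let $k$ range over the even measurable functions with $1\leq k\leq\Lambda$, and write $L_k=L_k^{s,p}$. For $x,z\neq0$, the pairs $(L_ku\,(x),-L_ku\,(z))$ form a compact convex subset of $\R^2$. Suppose that it misses the closed positive quadrant. By separation, there are $a,b\geq0$ such that $G=aF_x-bF_z$ satisfies
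$$
\Lambda\|G^+\|-\|G^-\|=\max_k\int Gk\,dm_\sigma<0 .
$$
This contradicts Lemma \ref{lem:ex2}. So there is $k_{zx}$ with $L_{k_{zx}}u\,(x)\geq0\geq L_{k_{zx}}u\,(z)$.

Define $I=\inf_{z\neq0}\sup_{x\neq0}L_{k_{zx}}$, and let $y\neq0$. The choice $z=y$ shows that $Iu\,(y)\leq0$. The choice $x=y$ shows that $Iu\,(y)\geq0$. Thus $Iu=0$ away from the origin, pointwise and hence in the viscosity sense. At the origin, $u(y)+u(-y)$ equals $2|y|$ on the first factor and $-2|y|$ on the second. So no $C^2$ function touches $u$ there from either side, and $Iu=0$ in $\R^n$.
\end{proof}

\end{document}
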